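\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\1}{\mathbbm{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Balls, annuli and spheres]{Minimizers for power-law interaction energies:\\ balls, annuli and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the minimizers of an attractive--repulsive power-law energy in every dimension and for all attraction exponents between $2$ and $4$, throughout the regime that earlier works had left open. Below the known threshold for concentration on a sphere, the minimizer is absolutely continuous, its support is a ball or an annulus, and its density follows an exact power law at the boundary. This answers a question of Frank and Matzke. A linear eigenvalue problem that does not involve the dimension decides between ball and annulus, and gives the minimizer in the former case. At the threshold the annulus collapses with the profile of Frank's one-dimensional minimizer.
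\end{abstract}

\maketitle

\section{Introduction and main results}

Models of swarming and self-assembly often ask for the distribution of a unit mass that has least energy when nearby particles repel and distant ones attract each other. The standard example is the power law; see \cite{BaCaLaRa1,BaCaLaRa2,FeHuKo,FrMa} for background. For $d\geq1$ and $-d<\beta<\alpha$ one minimizes
$$
\mathcal E[\mu]=\frac12\iint_{\R^d\times\R^d}W(x-y)\,d\mu(x)\,d\mu(y)\,,\qquad W(x)=\frac{|x|^\alpha}{\alpha}-\frac{|x|^\beta}{\beta}\,,
$$
over Borel probability measures on $\R^d$, where $|x|^0/0$ means $\ln|x|$. The basic problem is to find the shape of minimizers, and in particular the dimension of their support, as a function of the exponents.

We work in the strip $2\leq\alpha\leq4$, where the convexity discovered by Lopes \cite{Lo} is available. Set
$$
\beta_*(\alpha):=3-d+\frac{d-1}{d+\alpha-3}\quad\text{if}\ d\geq2\,,\qquad \beta_*(\alpha):=2\quad\text{if}\ d=1\,.
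$$
For $\beta\geq\beta_*(\alpha)$ the dimension is known. If $\beta>2$, minimizers have finite support \cite{CaFiPa}. If $d\geq2$, $\beta_*(\alpha)\leq\beta\leq2$ and $(\alpha,\beta)\neq(4,2)$, they are uniform measures on spheres \cite{DaLiMC1,FrMa}. If $d=1$ and $\beta=2$, they consist of two atoms for $\alpha\geq3$ \cite{DaLiMC1}, while Frank \cite{Fr} showed that for $2<\alpha<3$ they have an unbounded density, which he computed.

For $\beta<\beta_*(\alpha)$ there is a unique minimizer with center of mass at the origin, and it is radial. We call it $\mu$. When $\alpha=2$ it is explicit, and as $\beta$ grows it passes from a bounded density to an unbounded one and then, if $d\geq3$, to a singular measure. Frank and Matzke \cite[remark (e) after Theorem 2]{FrMa} ask whether for all $2\leq\alpha\leq4$ these transitions take place at $2-d$ and at $\beta_*(\alpha)$. To our knowledge it was open, for instance, whether the sphere breaks up into several concentric spheres when it loses its stability. Our first result settles the question.

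\begin{theorem}\label{main}
Let $d\geq1$, $2\leq\alpha\leq4$ and $-d<\beta<\beta_*(\alpha)$. Then $\mu$ is absolutely continuous and there are $0\leq r<R$ such that
$$
\supp\mu=\{x\in\R^d:\ r\leq|x|\leq R\}\,.
$$
In the interior of this set the density $\rho$ is smooth and, except possibly at the origin, strictly positive. On each boundary sphere,
$$
\rho(x)\,\dist(x,\partial\supp\mu)^{\frac{d+\beta-2}2}
$$
has a finite and strictly positive limit.
\end{theorem}

In particular, $\rho$ is bounded if and only if $\beta\leq2-d$. For $d\geq2$ and $(\alpha,\beta)\neq(4,2)$ the support has dimension $d$, $d-1$ or $0$ according as $\beta<\beta_*(\alpha)$, $\beta_*(\alpha)\leq\beta\leq2$ or $\beta>2$.

\medskip

Next we decide whether $r=0$. With $F$ denoting the Gauss hypergeometric function, we define an operator in $L^2((0,1),\tau^{-\beta/2}d\tau)$ by
$$
Tf(t):=\int_0^1(t\vee\tau)^{\frac{\alpha-2}2}\,F\Big(\tfrac{2-\alpha}2,\tfrac{2-\alpha+\beta}2;\tfrac{2-\beta}2;\frac{t\wedge\tau}{t\vee\tau}\Big)f(\tau)\,\tau^{-\beta/2}\,d\tau\,.
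$$
Note that $d$ does not appear here. We write $I^sf(t)=\Gamma(s)^{-1}\int_t^\infty(u-t)^{s-1}f(u)\,du$ for $s>0$, and $I^s=-\frac d{dt}I^{s+1}$, in the sense of distributions, for $s\leq0$.

\begin{theorem}\label{main2}
Under the assumptions of Theorem \ref{main}, $T$ has exactly one positive eigenvalue $\lambda$, and it is simple. Let $\Phi$ be an eigenfunction with $\int_0^1\Phi\,\tau^{-\beta/2}d\tau>0$, extended by zero, and let $\varrho:=I^{(2-d-\beta)/2}\Phi$ on $(0,\infty)$.
\begin{itemize}
\item[(a)] We have $r=0$ if and only if $\varrho\geq0$. In this case $\rho(x)$ is a multiple of $\varrho(|x|^2/R^2)$ and
\begin{equation}\label{eq:radius}
R^{\alpha-\beta}=\frac{\Gamma(\frac{d+\beta}2)\,\Gamma(\frac{\alpha-\beta}2)}{\lambda\,\Gamma(\frac{d+\alpha}2)}\,.
\end{equation}
\item[(b)] We have $r=0$ if $\beta\leq2-d$, if $\alpha=2$, or if $d=1$ and $\alpha\leq3$.
\item[(c)] We have $r>0$ if $\beta>2-d$ and
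\begin{equation}\label{eq:hole}
(\alpha-2)(d+\alpha-4)(d+\beta-2)>4(2-\beta)(4-d-\beta)\,.
\end{equation}
\end{itemize}
\end{theorem}

For $\alpha=2$ we have $\Phi=1$ and recover the known minimizers. For $\alpha=4$ we have $\Phi(t)=t+\sqrt{(2-\beta)/(6-\beta)}$, and (a) shows that the support is an annulus precisely when $\frac d{d+1}<d+\beta-2<\frac{2d}{d+1}$.

Our last result describes the transition from the annulus to the sphere.

\begin{theorem}\label{main3}
Let $d\geq2$, $2<\alpha\leq4$ and $\omega:=\frac{d-1}{d+\alpha-3}\in(0,1)$. As $\beta\nearrow\beta_*(\alpha)$, both $r$ and $R$ tend to the radius of the minimizing sphere, and
$$
R-r=(c+o(1))\,(\beta_*(\alpha)-\beta)^{1/\omega}
$$
with a constant $c=c(d,\alpha)>0$. The distribution of $(2|x|-r-R)/(R-r)$ under $\mu$ converges weakly to the probability measure proportional to $(1-y^2)^{-\frac{1+\omega}2}\1(|y|<1)\,dy$.
\end{theorem}

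Up to scaling, this limit is the minimizer of \cite[Theorem 1]{Fr} with attraction exponent $2+\omega$. Theorems \ref{main2} and \ref{main3} also show that annuli occur for some $\beta$ exactly when $\alpha>2$ if $d\geq2$, and exactly when $\alpha>3$ if $d=1$.

\medskip

Let us compare these results with earlier ones. Explicit minimizers below $\beta_*(\alpha)$ were known for $\alpha=2$ \cite{CaVa,CaHu,CaSh,Fr}, for $\alpha=4$ up to the value of $\beta$ where the density reaches zero at the origin \cite{CaHu,CaSh}, and for $\alpha=3$ with one value of $\beta$ in each dimension \cite{Sh1}. All of them are supported on balls. Annuli, and pairs of intervals when $d=1$, were seen numerically \cite{BaCaLaRa1,GuCaOl}. Boundedness of the density for $\beta\leq2-d$ goes back to \cite{CaDeMe}. For $\beta=2-d$, the eigenvalue problem in Theorem \ref{main2} is that of Fetecau, Huang and Kolokolnikov \cite{FeHuKo}. We show that it governs every $\beta$, provided it is posed in the real dimension $2-\beta$. A precursor of this idea is Shu's passage from dimension $d+1$ to $d$ by projection \cite{Sh1}.

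The proofs in \cite{Fr,FrMa} start from an explicit candidate, and for an annulus we have none. Carrillo and Shu \cite[Section 4]{CaSh} excluded gaps in the support by a fourth-order maximum principle when $\Delta^2W<0$. For $d\geq2$ and $\alpha>2$ this assumption fails, and so does the conclusion, since a hole may open at the center. Our main new ingredient, Lemma \ref{key}, is a different fourth-order inequality which allows for this hole and for no other gap. Using $|x|^2$ as the variable and comparing hypergeometric coefficients are ideas from \cite{FrMa}. At the boundary we use the factorization of radial Riesz kernels into Abel integrals, which goes back to Copson \cite{Co}.

We close with two limitations. For $2<\alpha<4$ we do not prove that the set of $\beta$ with $r>0$ is an interval, although Theorem \ref{main2}(a) decides each individual case. Also, we make no claim outside the strip $2\leq\alpha\leq4$; see \cite{Sh2} for uniqueness slightly beyond it.

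\section{Proof of Theorem \ref{main}}

We begin by recalling the consequences of convexity; see \cite[Proposition 2.1]{Sh1} and \cite[Section 2.1]{Sh2}, which are based on \cite{BaCaLaRa1,CaCaPa,CaSh,Lo}.

\begin{lemma}\label{el}
Let $2\leq\alpha\leq4$ and $-d<\beta<2$. There is a minimizer, unique up to translations. The centered one is radial and compactly supported. With $\eta=2\mathcal E[\mu]$, its potential $V=W*\mu$ satisfies $V\geq\eta$ a.e.\ and $V\leq\eta$ on $\supp\mu$. Conversely, a compactly supported probability measure $\mu$ is a minimizer if, for some $\eta\in\R$, one has $V\geq\eta$ a.e.\ and $V=\eta$ $\mu$-a.e.
\end{lemma}

Throughout we abbreviate
$$
\nu:=\frac d2\,,\qquad\sigma:=\frac{d+\beta-2}2\,,\qquad\epsilon:=\frac{\alpha-\beta}2\,.
$$
We regard radial functions as functions of $t=|x|^2$, so that $\Delta=4(t\partial_t^2+\nu\partial_t)$. For a radial measure $\mu$ we denote by $m$ its image under $x\mapsto|x|^2$, and we write $km(t)=\int k(t,\tau)\,dm(\tau)$. The average of $|x-y|^\gamma$ over $|y|^2=\tau$ is
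\begin{equation}\label{eq:k}
k_\gamma(t,\tau)=(t\vee\tau)^{-a}F\Big(a,b;\nu;\frac{t\wedge\tau}{t\vee\tau}\Big)\,,\qquad a=-\frac\gamma2\,,\quad b=a+1-\nu\,;
\end{equation}
see \cite[Section 3]{FrMa}, and use the binomial series if $d=1$. The Taylor coefficients of $F$ are $c_n=(a)_n(b)_n/((\nu)_n\,n!)$. Unless the series terminates, they behave like a nonzero multiple of $n^{-d-\gamma}$. The other facts on $F$ that we use are in \cite[Chapter 15]{DLMF}. For $s=\nu+\gamma/2\in(0,\nu)$, Euler's integral gives
\begin{equation}\label{eq:copson}
\begin{split}
k_\gamma(t,\tau)&=C_s\,(t\tau)^{1-\nu}\int_0^{t\wedge\tau}v^{\nu-s-1}(t-v)^{s-1}(\tau-v)^{s-1}\,dv\\
&=C_s\int_{t\vee\tau}^\infty v^{1-\nu-s}(v-t)^{s-1}(v-\tau)^{s-1}\,dv
\end{split}
\end{equation}
with $C_s=\Gamma(\nu)/(\Gamma(\nu-s)\Gamma(s))$. The second line follows from the first by $v\mapsto t\tau/v$.

In the rest of this section we assume $2-d<\beta<\min\{2,4-d\}$, so that $0<\sigma<1$. The case $\beta\leq2-d$ of Theorem \ref{main} is proved in Section \ref{sec:ball}. Now $\Delta W$ is locally integrable, and for any radial, compactly supported probability measure
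$$
w:=\Delta V=Nm\,,\qquad N:=(d+\alpha-2)\,k_{\alpha-2}-(d+\beta-2)\,k_{\beta-2}\,.
$$
The potential $V$ is continuous for $t>0$. (If $\beta\leq0$, its repulsive part is a radial superharmonic function.) Since $4(t^\nu V')'=t^{\nu-1}w$, it is even $C^1$ there. Hence for the minimizer $V\geq\eta$ on $(0,\infty)$, with $V=\eta$ and $V'=0$ on $\supp m\setminus\{0\}$.

\begin{lemma}\label{key}
There is a continuous function $\kappa$ on $(0,\infty)$ such that
$$
t\,\partial_t^2N(t,\tau)-\kappa(t)\,\partial_tN(t,\tau)<0\qquad\text{for all}\ t>0\,,\ \tau\geq0\,,\ \tau\neq t\,.
$$
\end{lemma}

\begin{proof}
Let $\Lambda=t^\epsilon(d+\alpha-2)/(d+\beta-2)$. By homogeneity it suffices to find $\kappa$, depending continuously on $\Lambda>0$, such that $Lf:=f''(1)-\kappa f'(1)$ satisfies
\begin{equation}\label{eq:goal}
Lk_{\beta-2}(\cdot,\tau)>\Lambda\,Lk_{\alpha-2}(\cdot,\tau)\qquad\text{for all}\ \tau\neq1\,.
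\end{equation}
We denote $a,b,c_n$ by $a_1,b_1,u_n$ for $\gamma=\beta-2$, and by $a_2,b_2,h_n$ for $\gamma=\alpha-2$. Then $a_1,b_1,u_n>0$, $-1\leq a_2\leq0$ and $a_1-a_2=b_1-b_2=\epsilon$.

\emph{Step 1. Two cases where the terms can be treated separately.} If $b_2\geq0$ or $a_2=0$, take $\kappa=-\nu$. Then $4L$ is the Laplacian, and \eqref{eq:goal} follows from $\Delta|x|^\gamma=4ab\,|x|^{\gamma-2}$.

Otherwise, if $b_2\leq-1$ or $a_2=-1$, take $\kappa=0$. The left side of \eqref{eq:goal} is positive by termwise differentiation. If $a_2=-1$, then $k_{\alpha-2}=t+\tau$ and the right side vanishes. If $b_2\leq-1$, then $Lk_{\alpha-2}$ equals
$$
\frac{(a_2)_2(b_2)_2}{(\nu)_2}\,\tau^{-a_2-2}F(a_2+2,b_2+2;\nu+2;\tau^{-1})\quad\text{or}\quad(a_2)_2\,F(a_2+2,b_2;\nu;\tau)
$$
for $\tau>1$ or $\tau<1$, respectively. Both functions $F$ are positive, by Euler's transformation $F(a,b;c;z)=(1-z)^{c-a-b}F(c-a,c-b;c;z)$ and $\nu-a_2-2=-b_2-1\geq0$. Thus $Lk_{\alpha-2}\leq0$.

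\medskip

\emph{Step 2. The choice of $\kappa$ when $-1<a_2,b_2<0$.} For $n\geq1$ we now have $h_n>0$, and $u_n/h_n$ is strictly increasing. For $0<z<1$ let
$$
P(z)=\sum_{n\geq1}nu_nz^n\,,\qquad Q(z)=\sum_{n\geq1}nh_nz^n\,,\qquad p=\frac{zP'}P\,,\qquad q=\frac{zQ'}Q\,.
$$
By the Schwarz inequality $p$ is increasing. Moreover $p>q$, because
$$
z(P'Q-PQ')=\sum_{1\leq j<n}(n-j)\,jn\,(u_nh_j-u_jh_n)\,z^{n+j}>0\,.
$$
We have $P(1-)=\infty$ since $d+\beta<4$, and $Q(1)<\infty$ since $d+\alpha>4$. Hence $z^\epsilon P/Q$ increases strictly from $0$ to $\infty$, and equals $\Lambda$ at a unique point $z_*$. We set $p_*=p(z_*)$ and $\kappa=p_*-1>0$.

The functions $z^\epsilon P-\Lambda Q$ and $p-p_*$ have the same sign. Therefore
\begin{equation}\label{eq:outer}
z^\epsilon P\,(p-p_*)\geq\Lambda Q\,(p-p_*)>\Lambda Q\,(q-p_*)\,.
\end{equation}
For $\tau=1/z$ we have $Lk_{\beta-2}=z^{a_1}P\,(p-p_*)$ and $Lk_{\alpha-2}=z^{a_2}Q\,(q-p_*)$. This proves \eqref{eq:goal} for $\tau>1$.

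\medskip

\emph{Step 3. The case $\tau=z<1$.} The recursion $(a+n)(b+n)c_n=(n+1)(n+\nu)c_{n+1}$ gives
\begin{align*}
Lk_\gamma&=\sum_{n\geq0}(a+n)(a+n+1+\kappa)\,c_nz^n\\
&=\sum_{n\geq1}n(n+\nu-1)\,c_nz^{n-1}+(\nu+\kappa)\sum_{n\geq0}(a+n)\,c_nz^n\,.
\end{align*}
For $z=0$ the first line is positive if $\gamma=\beta-2$ and negative if $\gamma=\alpha-2$. So let $z>0$. The second line shows that $Lk_{\beta-2}>z^{-1}P\,(p+\nu-1)>0$.

By the same recursion and induction on $M$,
$$
b_2\sum_{n<M}(a_2+2n)h_n=M(M+\nu-1)h_M\,,
$$
and this tends to zero as $M\to\infty$. Since $(a_2+n)h_n>0$ for $n\geq1$, it follows that
$$
\sum_{n\geq0}(a_2+n)h_nz^n\leq\sum_{n\geq0}(a_2+n)h_n=-Q(1)\leq-z^{-1}Q(z)\,.
$$
Consequently $Lk_{\alpha-2}\leq z^{-1}Q\,(q-p_*)$. If $q\leq p_*$, we are done. If $q>p_*$, then \eqref{eq:outer} gives $\Lambda Q\,(q-p_*)<P\,(p-p_*)<P\,(p+\nu-1)$, which again yields \eqref{eq:goal}.
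\end{proof}

Let $\xi\in C^2(0,\infty)$ solve $t\xi''=\kappa\xi'$ with $\xi'>0$.

\begin{corollary}\label{gap}
Let $\mu$ be a radial, compactly supported probability measure and let $0\leq t_1<t_2<\infty$ with $m((t_1,t_2))=0$. Then $w$ is a strictly concave function of $\xi$ on $(t_1,t_2)$. If $V\geq\eta$ on this interval, then $V-\eta$ and $t^\nu V'$ cannot both vanish at both endpoints.
\end{corollary}

\begin{proof}
Integrating the inequality of Lemma \ref{key} against $m$ gives the first claim. In particular, $V$ is not constant. If the second claim failed, $t^\nu V'$ would start at zero, be positive at some point and negative at a later one, and return to zero. Then $w$ would take the signs $+,-,+$ in this order, which a concave function cannot do.
\end{proof}

\begin{lemma}\label{edge}
Let $\mu$ be the minimizer. Assume that $\supp m=[t_1,t_2]$ with $t_1<t_2$ and that $m$ has a smooth density on $(t_1,t_2)$. If $t_*>0$ is an endpoint, then $m(\{t_*\})=0$ and the density is $(C+o(1))|t-t_*|^{-\sigma}$ as $t\to t_*$, with $C>0$.
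\end{lemma}

\begin{proof}
We use the coordinate $x=t_2-t$ if $t_*=t_2$, and $x=t-t_1$ if $t_*=t_1$. Let $y$ correspond to $\tau$ in the same way. Let $J^s$ be convolution with $x_+^{s-1}/\Gamma(s)$, and recall that $I^s$ is convolution with the reflected kernel. Both families are groups in $s$, on distributions whose support is bounded on the left and on the right, respectively. Both preserve local smoothness.

\emph{Step 1. An integral equation of the second kind.} For $s=\nu+\gamma/2>0$ and small $|x|,|y|$ we have, up to a smooth function of $(x,y)$,
$$
k_\gamma(t,\tau)=\frac{e(x)\,e(y)}{\Gamma(s)^2}\int_{x\vee y}^\infty q_\gamma(v)\,(v-x)^{s-1}(v-y)^{s-1}\,dv\,,\qquad q_\gamma\in C_c^\infty(\R)\,.
$$
Here $e=t^{1-\nu}$ if $t_*=t_2$ and $e=1$ if $t_*=t_1$. For $s<\nu$ this follows by cutting off the first integral in \eqref{eq:copson} near $0$, or the second one near $\infty$, and then $q_\gamma(0)>0$. It extends to $s\geq\nu$ by analytic continuation. Indeed, the discarded part is the pairing of the entire family of distributions $v_+^{\nu-s-1}/\Gamma(\nu-s)$ with a test function that depends smoothly on $(t,\tau)$; in the second case substitute $v\mapsto1/v$.

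The exponents $\gamma=\beta-2$ and $\gamma=\alpha-2$ correspond to $s=\sigma<\nu$ and $s=\sigma+\epsilon$. Let $n=\chi e\,m$, where $\chi$ is smooth, has small support and equals one near $0$. Put $\Psi=J^\sigma n$. This function is locally integrable, vanishes for $x<0$ and is smooth for $x>0$. On a small interval $U=(-\delta,\delta)$ we obtain
$$
w/e=I^\sigma(K\Psi-q_0\Psi)+\text{smooth}\,,\qquad K\Psi:=I^\epsilon(q_1J^\epsilon\Psi)\,,
$$
with $q_0,q_1\in C_c^\infty(\R)$ and $q_0>0$ on $\overline U$.

Since $V$ is constant on the support, $w=0$ on $(0,\delta)$. So the locally integrable function $\1_{(-\delta,0)}w/e-I^\sigma(K\Psi-q_0\Psi)$ is smooth on $U$, and so is its image $g$ under $I^{-\sigma}$. The operators $I^{\pm\sigma}$ preserve the property of being supported in $x\leq0$. With $Y:=K\Psi+g$ we conclude that
\begin{equation}\label{eq:wh}
q_0\Psi=\1_{x>0}\,Y\qquad\text{and}\qquad w=e\,I^\sigma(\1_{x<0}\,Y)\qquad\text{on}\ U\,.
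\end{equation}
After decreasing $\delta$ we may assume that $g$ is smooth on $\overline U$.

\medskip

\emph{Step 2. Regularity of $\Psi$.} Let $\theta=\min\{\epsilon,1\}$. For $x\in U$ and $y\geq-1$, the kernel of $K$ is bounded by $C|x-y|^{\theta-1}$, and it vanishes for large $y$. The commutator of $K$ with a derivative or a difference quotient only affects $q_1$, and so it obeys the same kind of bound. We use the following fact. If $\phi\in L^1(0,\delta)$ and
$$
|\phi(x)|\leq B\,x^{\theta-1}+C+C\int_0^\delta|x-y|^{\theta-1}|\phi(y)|\,dy\,,
$$
then $|\phi(x)|\leq C'(B\,x^{\theta-1}+1)$. This follows by iteration, because some iterate of the kernel is bounded and $\int_0^\delta|x-y|^{\theta-1}y^{\theta-1}dy\leq C'x^{\theta-1}$.

Applying this to \eqref{eq:wh} with $B=0$, we see that $\Psi$ and $Y$ are bounded on $U$. Next we take difference quotients $D_h$ in the first equation in \eqref{eq:wh}. As $\Psi$ is smooth away from $0$, we find for $\delta'<\delta/2$ and small $h$ that
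$$
\|D_h\Psi\|_{L^1(-\delta',\delta')}\leq C_{\delta'}+C(\delta')^\theta\,\|D_h\Psi\|_{L^1(-\delta',\delta')}\,,
$$
where $C$ depends on neither $\delta'$ nor $h$. Choosing $\delta'$ small shows that $\Psi$ has bounded variation near $0$. Thus $\Psi'=\Psi(0+)\,\delta_0+\phi$ with $\phi$ locally integrable, and
$$
Y'=\Psi(0+)K(\cdot,0)+K\phi+O(1)\quad\text{on}\ U\,,\qquad q_0\phi=Y'+O(1)\quad\text{on}\ (0,\delta)\,.
$$
A second application of the above fact gives
\begin{equation}\label{eq:deriv}
|\phi(x)|+|Y'(x)|\leq C\big(\Psi(0+)\,|x|^{\theta-1}+1\big)\qquad\text{on}\ U\,.
\end{equation}
Therefore $n=J^{1-\sigma}\Psi'$ is a function, and it equals $\Psi(0+)\,x^{-\sigma}/\Gamma(1-\sigma)+O(x^{\theta-\sigma})$ for small $x>0$.

\medskip

\emph{Step 3. The leading coefficient is positive.} Suppose that $\Psi(0+)=0$. Then $Y(0)=0$, and \eqref{eq:deriv} and \eqref{eq:wh} give $w=O(|x|^{1+\sigma})$ as $x\nearrow0$. Since $w$ is strictly concave in $\xi$ for $x<0$, it must be negative there. Together with $V(t_*)=\eta$ and $V'(t_*)=0$ this forces $V<\eta$ just outside the support, a contradiction.
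\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\beta>2-d$]
\emph{Step 1. The support of $m$ is an interval.} The origin is not an isolated point of $\supp\mu$. Otherwise it would be an atom, so $\beta>0$, and
$$
V(x)=V(0)-\mu(\{0\})\,|x|^\beta/\beta+O(|x|^2)<\eta
$$
for small $x\neq0$. By Corollary \ref{gap} there is no gap between positive points of $\supp m$. Hence $\supp m=[r^2,R^2]$ with $R>0$.

\medskip

\emph{Step 2. We have $r<R$.} This is known \cite{BaCaLaRa2,FrMa}, but we need the computation later. Minimality under dilations gives
\begin{equation}\label{eq:virial}
\iint k_\alpha\,dm\,dm=\iint k_\beta\,dm\,dm\,.
\end{equation}
Suppose that $m=\delta_{t_0}$. Since $V'(t_0)=0$, we obtain a contradiction if $w=N(\cdot,t_0)$ is negative near $t_0$. For $\beta\leq3-d$ this holds because $k_{\beta-2}$ tends to $+\infty$ on the diagonal. For $\beta>3-d$ we have $d\geq2$, and Gauss's formula gives
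$$
S_\gamma:=k_\gamma(1,1)=\frac{\Gamma(\nu)\,\Gamma(d+\gamma-1)}{\Gamma(\nu+\frac\gamma2)\,\Gamma(d-1+\frac\gamma2)}\,,
$$
whence $4(d+\gamma-2)S_{\gamma-2}/S_\gamma=2d+\gamma-3+\frac{d-1}{d+\gamma-3}$. By \eqref{eq:virial} we have $t_0^\epsilon=S_\beta/S_\alpha$, and for this value
\begin{equation}\label{eq:sphere}
N(t_0,t_0)=-t_0^{\frac\beta2-1}\,\frac{S_\beta\,(\alpha-\beta)}{4(d+\beta-3)}\,(\beta_*(\alpha)-\beta)<0\,.
\end{equation}

\emph{Step 3. Regularity.} Let $\chi\in C_c^\infty(\R^d)$ equal one on a large ball. The Fourier transform of $\chi W$ is a symbol whose leading term is a positive multiple of $|\zeta|^{-d-\beta}$. Convolution with $\chi W$ is therefore an elliptic pseudodifferential operator, and in particular hypoelliptic. As $V$ is constant in the interior of $\supp\mu$, the measure $\mu$ is smooth there. (This argument is valid for all $-d<\beta<2$.) Lemma \ref{edge} now gives absolute continuity and the boundary behavior.

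\medskip

\emph{Step 4. Positivity.} Suppose that $\rho$ vanishes at some $t\in(r^2,R^2)$. It then vanishes there to second order. Let $0\leq\chi_\delta\leq1$ be radial cutoffs at scale $\delta$ that equal one near the corresponding sphere. The functions $\chi_\delta\rho$ are bounded in $C^2$ and $\Delta W$ is locally integrable. So the first two derivatives of $\Delta W*(\chi_\delta\rho)$ at $t$ tend to zero with $\delta$.

On the other hand, by Lemma \ref{key} the function $w_\delta=\Delta W*((1-\chi_\delta)\rho)$ satisfies $tw_\delta''(t)-\kappa(t)w_\delta'(t)\leq-C<0$, uniformly for small $\delta$. This is impossible, since the sum of the two functions is $w$, which vanishes near $t$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:ball}

For real $D>0$ we define $k_\gamma^D$ by \eqref{eq:k} with $\nu$ replaced by $D/2$, and we set $\Delta_D=4(t\partial_t^2+\frac D2\partial_t)$. Formula \eqref{eq:copson} remains valid. For $0<D_1<D_2$ and $\nu_j=D_j/2$ consider the Erd\'elyi--Kober operator
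$$
A_{D_1,D_2}f(t):=\frac{\Gamma(\nu_2)}{\Gamma(\nu_1)\,\Gamma(\nu_2-\nu_1)}\int_0^1f(tv)\,v^{\nu_1-1}(1-v)^{\nu_2-\nu_1-1}\,dv\,,
$$
and let $A_{D_1,D_1}$ be the identity. This is an average, and by Abel inversion it is injective on every interval $(0,R^2)$. Its adjoint preserves mass and maps a measure $m$ on $(0,\infty)$ to
\begin{equation}\label{eq:adjoint}
A_{D_1,D_2}^*m=\frac{\Gamma(\nu_2)}{\Gamma(\nu_1)}\,I^{\nu_2-\nu_1}(\tau^{1-\nu_2}m)(u)\,u^{\nu_1-1}\,du\,.
\end{equation}

\begin{lemma}\label{dim}
Let $A=A_{D_1,D_2}$ and $\gamma>-D_1$. Then $\Delta_{D_2}A=A\Delta_{D_1}$ and, off the diagonal,
$$
(A\otimes A)\,k_\gamma^{D_1}=\frac{\Gamma(\nu_1+\frac\gamma2)\,\Gamma(\nu_2)}{\Gamma(\nu_1)\,\Gamma(\nu_2+\frac\gamma2)}\ k_\gamma^{D_2}\,.
$$
\end{lemma}

\begin{proof}
The first identity follows from $At^n=\frac{(\nu_1)_n}{(\nu_2)_n}t^n$ and polynomial approximation. With $s_j=\nu_j+\gamma/2$, the beta integral shows that $A$ maps
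$$
\frac{t^{1-\nu_1}(t-v)_+^{s_1-1}}{\Gamma(s_1)}\qquad\text{to}\qquad\frac{\Gamma(\nu_2)}{\Gamma(\nu_1)}\,\frac{t^{1-\nu_2}(t-v)_+^{s_2-1}}{\Gamma(s_2)}\,.
$$
Together with the first line of \eqref{eq:copson} this gives the second identity for $-D_1<\gamma<0$. Both sides are analytic for $\operatorname{Re}\gamma>-D_1$, where the singularity of $k_\gamma^{D_1}$ on the diagonal is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, and of Theorem \ref{main} for $\beta\leq2-d$]
We fix $D:=2-\beta$, so that $D/2=\nu-\sigma$ and $T$ has the kernel $k^D_{\alpha-2}$.

\emph{Step 1. The spectrum of $T$.} The kernel is symmetric and at most weakly singular, so $T$ is compact and selfadjoint. Choose an integer $d'>D$ and let $A=A_{D,d'}$. Suppose that $f\,u^{D/2-1}du=A^*m$, where $m$ corresponds to a radial signed measure $\mu'$ with a smooth density on the closed unit ball of $\R^{d'}$. By Lemma \ref{dim}, $\langle f,Tf\rangle$ is a positive multiple of $\iint|x-y|^{\alpha-2}d\mu'\,d\mu'$. This is positive if $0\neq\mu'\geq0$. It is nonpositive if $\mu'$ has mass zero, since $0\leq\alpha-2\leq2$.

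By \eqref{eq:adjoint}, every $f\in C_c^\infty(0,1)$ arises in this way. Hence $\langle f,Tf\rangle\leq0$ whenever $f$ is orthogonal to the constants. It follows that $T$ has exactly one positive eigenvalue, counting multiplicity, and that the eigenfunction has nonzero integral.

For a function $f$ on $(0,R^2)$ we set
$$
Zf(t):=\frac{\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac{\alpha-\beta}2)}\int_0^{R^2}k^D_{\alpha-2}(t,u)f(u)\,u^{\frac D2-1}du-\Gamma(\tfrac{d+\beta}2)\,f(t)\,.
$$
By scaling, a nonzero $f\in L^2(u^{D/2-1}du)$ satisfies $Zf=0$ on $(0,R^2)$ if and only if $f$ is a multiple of $\Phi(\cdot/R^2)$ and \eqref{eq:radius} holds.

\medskip

\emph{Step 2. The case $\beta\leq2-d$.} Here $D\geq d\geq1$. The kernel of $T$ is continuous and, by Euler's transformation, positive almost everywhere. By the Perron--Frobenius theorem $\Phi$ is continuous and strictly positive on $[0,1]$. Since $-1<\sigma\leq0$, the function $\varrho=I^{-\sigma}\Phi$ is positive on $[0,1)$, and
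\begin{equation}\label{eq:softedge}
(1-t)^\sigma\varrho(t)\to\Phi(1)/\Gamma(1-\sigma)\qquad\text{as}\ t\nearrow1\,.
\end{equation}

Define $R$ by \eqref{eq:radius}, let $A=A_{d,D}$, and let $f$ be the multiple of $\Phi(\cdot/R^2)$ for which $m=A^*(f\,u^{D/2-1}du)$ has mass one. By \eqref{eq:adjoint}, the corresponding measure on $\R^d$ has a density proportional to $\varrho(|x|^2/R^2)$. This density is bounded and, if $\sigma<0$, H\"older continuous on $\R^d$ with exponent $-\sigma$. Convolution with $W$ gains $2+2\sigma$ derivatives and $2+\sigma>1$, so the potential $V$ is $C^1$.

We apply Lemma \ref{dim} with $\gamma=\alpha-2$ to the Laplacian of the attractive part of $V$, and with $\gamma=\beta$ to the repulsive part. We have $k_\beta^D=(t\vee\tau)^{\beta/2}$ and
$$
\Delta_D\int\beta^{-1}(t\vee u)^{\beta/2}f(u)\,u^{\frac D2-1}du=2f(t)\,.
$$
(If $\beta=0$, differentiate the identity of Lemma \ref{dim} at $\gamma=0$. This produces the kernel $\frac12\ln(t\vee u)$, up to an additive constant.) The result is
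$$
\Delta_DAV=\frac{2\,\Gamma(D/2)}{\Gamma(\nu)}\,Zf=0\qquad\text{on}\ (0,R^2)\,.
$$
Since $t^{D/2}(AV)'\to0$ as $t\to0$, the function $AV$ is constant on $(0,R^2)$, and then so is $V$. Outside the ball $\Delta V>0$, because $\Delta W>0$ away from the origin, and so $V$ increases there. By Lemma \ref{el} we have found the minimizer.

This proves (a) and (b) for $\beta\leq2-d$. Together with \eqref{eq:softedge} and the hypoellipticity noted earlier, it also completes the proof of Theorem \ref{main}.

\medskip

\emph{Step 3. The case $\beta>2-d$.} Now let $A=A_{D,d}$. For a probability measure $m$ on $(0,R^2]$ write $A^*m=f\,u^{D/2-1}du$. By \eqref{eq:copson} and \eqref{eq:adjoint} we have $k_{\beta-2}m=C_\sigma^{-1}Af$. If $f\in L^2(u^{D/2-1}du)$, we combine this with Lemma \ref{dim} for $\gamma=\alpha-2$ and find
\begin{equation}\label{eq:wz}
w=\frac{2\,\Gamma(D/2)}{\Gamma(\nu)}\,AZf\qquad\text{a.e.\ on}\ (0,R^2)\,.
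\end{equation}
Suppose that the minimizer has $r=0$. By Theorem \ref{main} the corresponding $f$, a multiple of $I^\sigma\rho$, is bounded. Moreover $w=0$ on $(0,R^2)$, so $Zf=0$. Step 1 now gives \eqref{eq:radius}, the formula for $\rho$, and $\varrho\geq0$.

Conversely, suppose that $\varrho\geq0$. Define $R$ by \eqref{eq:radius} and $m=C\tau^{\nu-1}\varrho(\tau/R^2)\,d\tau$. By \eqref{eq:adjoint}, $f$ is a multiple of $\Phi(\cdot/R^2)$. In particular $m$ has finite mass, which we normalize to one. By \eqref{eq:wz}, $w=0$ a.e.\ in the ball of radius $R$, so $V$ is constant there. The function $w$ is upper semicontinuous, whence $w(R^2)\geq0$. It is nondecreasing for $t\geq R^2$, because $\Delta W$ is an increasing function of $|x|$. Thus $V$ is nondecreasing outside the ball, and by Lemma \ref{el} $m$ corresponds to the minimizer. The strict concavity in Corollary \ref{gap} shows that $\supp m=[0,R^2]$. This proves (a).

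For $\alpha=2$ we have $\Phi=1$ and $\varrho=(1-t)_+^{-\sigma}/\Gamma(1-\sigma)\geq0$. For $d=1$, $\alpha\leq3$ and $1<\beta<2$, the fourth derivative of $W$ is negative on $\R\setminus\{0\}$. As in \cite{CaSh}, the argument of Corollary \ref{gap} then applies in the variable $x$ and excludes a gap $(-r,r)$. This proves (b).

\medskip

\emph{Step 4. Proof of (c).} Assume \eqref{eq:hole}, so that $\alpha>2$ and $d+\alpha>4$, and suppose that $r=0$. We dilate $m$ so that its support is $[0,1]$ and put $h=k_{\alpha-2}m$. By Step 3 we can normalize $\Phi$ so that $A\Phi=h$ on $[0,1)$. By Theorem \ref{main}, $\Phi=I^\sigma\varrho$ is bounded and smooth on $[0,1)$. We have $\Phi(0)=h(0)\leq1$.

Jensen's inequality gives $k_{\alpha-4}(t,\tau)\geq(t+\tau)^{(\alpha-4)/2}\geq\frac12$ for $t,\tau\leq1$. Hence $\Delta h\geq\frac12(\alpha-2)(d+\alpha-4)$. One checks on monomials that $2D\,\Phi'=A_{d,D+2}\,\Delta A\Phi$, and so
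$$
\Phi'\geq\frac{(\alpha-2)(d+\alpha-4)}{4D}\,.
$$
Using $\int_0^1(u^{-\sigma}-1)\,du=\frac{d+\beta-2}{4-d-\beta}$ and \eqref{eq:hole}, we obtain
$$
\Gamma(1-\sigma)\,\varrho(0)=\Phi(1-)-\int_0^1\Phi'u^{-\sigma}du=\Phi(0)-\int_0^1\Phi'\,(u^{-\sigma}-1)\,du<0\,.
$$
This contradicts (a).
\end{proof}

\section{Proof of Theorem \ref{main3}}

We write $\beta_*=\beta_*(\alpha)$ and indicate the dependence on $\beta$ by a subscript. Note that $3-d<\beta_*<4-d$. By \cite[Theorem 1]{FrMa}, the minimizer $\mu_*$ at $\beta_*$ is the uniform measure on a sphere, whose radius we call $R_*$.

\emph{Step 1. The support shrinks to the sphere.} Adding a constant, we may take
$$
W_\beta(x)=\alpha^{-1}|x|^\alpha-\int_1^{|x|}s^{\beta-1}ds\,,
$$
which is nonincreasing in $\beta$. Then, as $\beta\nearrow\beta_*$,
$$
\mathcal E_{\beta_*}[\mu_\beta]\leq\mathcal E_\beta[\mu_\beta]\leq\mathcal E_\beta[\mu_*]\to\mathcal E_{\beta_*}[\mu_*]=:\eta_*/2\,.
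$$
The function $W_{\beta_*}$ is lower semicontinuous and bounded below by $|x|^2-C$. So the measures $\mu_\beta$ are tight, and by uniqueness they converge weakly to $\mu_*$.

If $x_\beta\in\supp\mu_\beta$, then Lemma \ref{el} gives $W_{\beta_*}*\mu_\beta(x_\beta)\leq\eta_*+o(1)$. Hence $x_\beta$ stays bounded, and every limit point $x$ satisfies $W_{\beta_*}*\mu_*(x)\leq\eta_*$. Thus $x$ is a minimum point of the potential of $\mu_*$. Corollary \ref{gap}, applied to $\mu_*$, shows that $|x|=R_*$. We have proved that $r,R\to R_*$.

\medskip

\emph{Step 2. Rescaling.} Let $t_0=(S_\beta/S_\alpha)^{1/\epsilon}$, which tends to $R_*^2$, and define $\ell>0$ by $R^2-r^2=2\ell t_0$. The kernels $k_\alpha$, $k_\beta$ and $k_{\alpha-2}$ are uniformly Lipschitz near $(t_0,t_0)$, since $d+\gamma>2$ for these exponents. By \eqref{eq:virial} we have $S_\alpha R^\alpha-S_\beta R^\beta=O(\ell)$. Therefore $|t-t_0|=O(\ell)$ on $\supp m$.

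Let $\omega_\beta=d+\beta-3=\omega-(\beta_*-\beta)$. The connection formula for $F$ at $1$ gives, uniformly for $t,\tau\in\supp m$,
$$
k_{\beta-2}(t,\tau)=t_0^{\frac\beta2-1}\Big(S_{\beta-2}-B_\beta\Big|\frac{t-\tau}{t_0}\Big|^{\omega_\beta}\Big)+O(\ell)\,,\quad B_\beta=-\frac{\Gamma(\nu)\,\Gamma(-\omega_\beta)}{\Gamma(1-\frac\beta2)\,\Gamma(1-\sigma)}>0\,.
$$
Let $\hat m_\beta$ be the image of $m$ under the increasing affine map from $[r^2,R^2]$ onto $[-1,1]$. By \eqref{eq:sphere}, the equation $w=0$ on $\supp m$ becomes
\begin{equation}\label{eq:blowup}
\int|x-y|^{\omega_\beta}d\hat m_\beta(y)=\frac{S_\beta\,(\alpha-\beta)}{4\omega_\beta(1+\omega_\beta)B_\beta}\,\frac{\beta_*-\beta}{\ell^{\omega_\beta}}+O(\ell^{1-\omega_\beta})\,,
\end{equation}
uniformly for $x\in[-1,1]$. Hence every weak limit $\hat m$ has the property that $\int|x-y|^\omega d\hat m(y)$ is constant on $[-1,1]$.

At most one probability measure on $[-1,1]$ has this property, because $|x-y|^\omega$ is strictly negative definite on measures of mass zero. By \cite[Hilfssatz I]{PoSz} or \cite[proof of Lemma 4]{Fr},
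$$
\int_{-1}^1|x-y|^\omega(1-y^2)^{-\frac{1+\omega}2}dy=\frac\pi{\cos(\pi\omega/2)}\qquad\text{for}\ |x|\leq1\,.
$$
So $\hat m_\beta$ converges to the measure in the theorem. The same limit is obtained in the variable $|x|$, since $r,R\to R_*>0$.

Finally, \eqref{eq:blowup} shows that $\ell^{\omega_\beta}/(\beta_*-\beta)$ has a finite positive limit. Since $(\beta_*-\beta)^{1/\omega_\beta-1/\omega}\to1$ and $R-r=(R_*+o(1))\,\ell$, the asymptotics of the width follow. \qed

\end{document}
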